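\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dive}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The higher order Alt-Caffarelli problem in measurable media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study minimizers of $\int_\Omega[\dive(A\nabla u)]^2\dd x+|\{u>0\}|$ in planar domains. Their free boundary was described by M\"uller for smooth $A$. We assume only that $A$ is bounded, measurable and uniformly elliptic. We prove that $\dive(A\nabla u)$ is continuous with modulus $\exp(-c\sqrt{\log(1/r)})$, and that the free boundary is a finite graph made of rectifiable Jordan curves. An example shows that this modulus is optimal up to the value of $c$ and that the curves may touch. For Dini continuous $A$ we obtain $\nabla u\neq0$ on the free boundary.
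\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\R^2$ be a smooth bounded domain and let $u_0\in C^\infty(\overline\Omega)$ be positive. Let $A:\Omega\to\R^{2\times2}$ be symmetric and \emph{merely measurable}, with $\lambda I\le A\le\Lambda I$ for some $\lambda,\Lambda>0$. Writing $L:=-\dive(A\nabla)$, we minimize
\begin{equation}
 \mathcal E(u):=\int_\Omega(Lu)^2\dd x+|\{u>0\}|\quad\text{in}\quad
 \mathcal A(u_0):=\{u\in u_0+W_0^{1,2}(\Omega):Lu\in L^2(\Omega)\}.
\end{equation}
For Lipschitz $A$, this class consists of the $W^{2,2}$-functions with boundary values $u_0$.

The functional $\mathcal E$ is a fourth order relative of the Alt-Caffarelli functional \cite{AC}. For $A=I$ it was studied by Dipierro, Karakhanyan and Valdinoci \cite{DKV}. In the plane, M\"uller \cite{M1,M2} showed that minimizers lie in $C^{2,1}$ and have nonvanishing gradient on $\{u=0\}$, so that the free boundary consists of finitely many disjoint curves. In \cite[Theorem 1.2]{M3} he extended this to $A\in C^\infty(\overline\Omega)$, and he remarks that his approach works for $A\in C^{4,\alpha}$. A nonlinear one-dimensional version is treated in \cite{M4}. If $\{u>0\}$ is replaced by $\{u\ne0\}$, minimizers behave quite differently, see \cite{GM,LN,DHN}.

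The second order problem has been investigated in discontinuous media, e.g.\ in \cite{dPT}. We know of no such study for $\mathcal E$. The argument of \cite{M3} rests on an anisotropic version of an estimate of Frehse \cite{Fr}, which makes minimizers semiconvex. This tool is not available for measurable $A$: solutions of $Lh=0$ need not be Lipschitz, and they can vanish to non-integer order. We show that the finite structure of the free boundary survives nevertheless, and we determine how much regularity is left.

\subsection{Main results}
For $c>0$ and $0<r<1$ we set
\[
 \varpi_c(r):=\exp\big(-c\sqrt{\log(1/r)}\,\big).
\]
This modulus satisfies the Dini condition, but it is weaker than every H\"older modulus. Our first result takes the place of Frehse's estimate. The \emph{potential} of a measure $\mu$ is $\int G(\cdot,y)\dd\mu(y)$, where $G$ is the Dirichlet Green's function of $L$ in $\Omega$.

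\begin{theorem}[Doubling property]\label{thm:doubling}
Let $v$ be the potential of a nonzero finite nonnegative measure with compact support in $\Omega$, and let $u\in W^{1,2}(\Omega)$ solve $Lu=-v$. For each compact $\Omega'\subset\Omega$ there are $C,r_0>0$ such that
\[
 \osc_{B_{2r}(x)}u\le C\osc_{B_r(x)}u\qquad\text{for all }x\in\Omega',\ r\le r_0 .
\]
\end{theorem}

Minimizers exist and are continuous on $\overline\Omega$, see Section \ref{sec:var}. The main result describes them without any further assumption on $A$.

\begin{theorem}[Measurable coefficients]\label{thm:main}
Let $u\in\mathcal A(u_0)$ be a minimizer of $\mathcal E$ and $Z:=\{u=0\}$. There are $c,C,r_0>0$ such that the following holds.
\begin{itemize}
\item[(i)] $Lu\in C(\overline\Omega)$, $Lu=0$ on $\partial\Omega$, and $|Lu(x)-Lu(y)|\le C\varpi_c(|x-y|)$ for $0<|x-y|\le r_0$.
\item[(ii)] For all $y\in Z$ and $r\le r_0$, both $\sup_{B_r(y)}u$ and $\sup_{B_r(y)}(-u)$ are at least $c\,r^2/\varpi_c(r)$.
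\item[(iii)] The set $\{u<0\}$ has finitely many components, all compactly contained in $\Omega$. Its boundary is $Z$, which is a finite union of rectifiable Jordan curves. Moreover $Z$ is a finite graph, all of whose vertices have even degree.
\end{itemize}
\end{theorem}

We call the finitely many vertices of degree at least four \emph{touching points}. A very weak continuity assumption excludes them.

\begin{theorem}[Continuous coefficients]\label{thm:cont}
Suppose in addition that $A$ has a nondecreasing modulus of continuity $\omega$.
\begin{itemize}
\item[(i)] If $\int_r^1\omega(s)\frac{\mathrm ds}s=o\big(\sqrt{\log(1/r)}\big)$ as $r\to0$, then $Z$ is a finite union of pairwise disjoint rectifiable Jordan curves.
\item[(ii)] If $\int_0^1\omega(s)\frac{\mathrm ds}s<\infty$, then $u\in C^1(\Omega)$, $\nabla u\ne0$ on $Z$, and
\begin{equation}\label{eq:EL}
 2\int_\Omega Lu\,L\varphi\dd x=-\int_Z\frac{\varphi}{|\nabla u|}\dd\mathcal H^1
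 \qquad\text{for all }\varphi\in W_0^{1,2}(\Omega)\text{ with }L\varphi\in L^2(\Omega).
\end{equation}
\end{itemize}
\end{theorem}

Part (i) covers $\omega(s)=|\log s|^{-\gamma}$ for all $\gamma>\frac12$. Part (ii) gives the nonvanishing gradient and the Euler-Lagrange equation of \cite[Theorem 1.2]{M3} for Dini coefficients. For smooth $A$, the $C^{2,1}$-regularity follows from these two facts by \cite[Section 6.1]{M3}, and we do not reprove it.

The last result shows that each part of Theorem \ref{thm:main} is sharp.

\begin{theorem}[Optimality]\label{thm:ex}
There are $\Omega$ and $A$ as above, a constant datum $u_0>0$ and a minimizer $u$ with the following properties. The set $\{u<0\}$ consists of two Jordan domains that touch at $0$, and for small $r$
\[
 \sup_{B_r(0)}|u|\le C\,r^2/\varpi_2(r),\qquad \osc_{B_r(0)}Lu\ge c\,\varpi_2(r).
\]
In particular, $Lu$ need not be H\"older continuous.
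\end{theorem}

Our method is planar. We also leave open whether continuity of $A$ alone excludes touching points.

The proof of Theorem \ref{thm:main} starts, as in \cite{M1,M3}, from the equation $2L^2u=-\mu$, where $\mu\ge0$ is a measure on $Z$. Raising $u$ by $\eps$ near a zero releases the energy $\eps\mu(B_R)$, and this must be paid for by the area of $\{-\eps<u<0\}$. We bound this area by the mass of $\mu$ in an \emph{annulus}. Hole filling in the manner of Widman \cite{Wi} then gives $\mu(B_r)\le C\varpi_c(r)$, from which the remaining claims follow.

Several tools come from elsewhere. The stream function in Section \ref{sec:doub} is classical, see \cite{AM}. Test functions built from obstacle problems appear in \cite{BH}, and the Cauchy-Schwarz argument of Lemma \ref{lem:per} is used for shape optimization problems in \cite{Bu}. The instability of crossing free boundaries is known from the unstable obstacle problem \cite{MW}.

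The article is organized as follows. Section \ref{sec:prelim} collects facts about $L$, and Section \ref{sec:doub} proves Theorem \ref{thm:doubling}. Section \ref{sec:var} derives variational inequalities. Theorems \ref{thm:main}, \ref{thm:cont} and \ref{thm:ex} are proved in Sections \ref{sec:nodal}, \ref{sec:cont} and \ref{sec:ex}.

\section{Preliminaries about elliptic operators}\label{sec:prelim}

We use the following standard facts, see \cite[Chapter 8]{GT} and \cite{Me,LSW,KN}. The exponents $\beta\in(0,1)$, $p>2$ and the constants in the local estimates depend only on $\lambda,\Lambda$. The ratios of the radii may be changed at the expense of the constants.
\begin{itemize}
\item[(E1)] If $L\phi=f$ in $B_r$, then
\[
 r^\beta[\phi]_{C^{0,\beta}(B_{r/2})}+r^{1-2/p}\|\nabla\phi\|_{L^p(B_{r/2})}\le C\big(\osc_{B_r}\phi+r\|f\|_{L^2(B_r)}\big).
\]
If also $\phi\in W^{1,2}_0(B_r)$, then $\|\phi\|_\infty+\|\nabla\phi\|_2\le Cr\|f\|_2$. The H\"older estimate holds up to $\partial\Omega$ for smooth boundary data.
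\item[(E2)] Nonnegative solutions satisfy Harnack's inequality. If $\phi\ge0$ and $L\phi\ge-M$ in $B_{4r}$, with $M\geq0$, then $r^{-2/q}\|\phi\|_{L^q(B_{2r})}\le C_q(\inf_{B_r}\phi+Mr^2)$ for $1\le q<\infty$. If $\phi\ge0$ and $L\phi\le0$ in $B_r$, then $\sup_{B_{r/2}}\phi+\|\nabla\phi\|_{L^2(B_{r/2})}\le Cr^{-2}\|\phi\|_{L^1(B_r)}$.
\item[(E3)] One has $0<G(x,y)\le C\log(C/|x-y|)$. The Green's function of a disc $B_r$ is at least $c\log(2r/|x-y|)$ for $x,y\in B_{r/2}$. In particular, $\phi\ge0$ and $L\phi\ge1$ in $B_r$ imply $\phi\ge cr^2$ on $B_{r/2}$.
\end{itemize}
Let $\mathcal D:=\{\phi\in W_0^{1,2}(\Omega):L\phi\in L^2(\Omega)\}$. Then $L^{-1}:L^2(\Omega)\to\mathcal D\subset C(\overline\Omega)$ is compact as a map into $C(\overline\Omega)$. Smooth cutoff functions do not lie in $\mathcal D$ in general, so we need a substitute.

\begin{lemma}\label{lem:cutoff}
If $B_{4r}(x)\subset\Omega$, there is $\eta\in\mathcal D$ with $\chi_{B_r(x)}\le\eta\le C\chi_{B_{3r}(x)}$ and $|L\eta|\le Cr^{-2}$.
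\end{lemma}
\begin{proof}
Assume $x=0$ and $r=1$, and put $f:=\chi_{B_2}-K\chi_{B_4\setminus B_2}$. Let $\eta$ minimize $\int\frac12A\nabla\eta\cdot\nabla\eta-f\eta$ among the nonnegative functions in $W_0^{1,2}(B_4)$. Then $L\eta=f$ on $\{\eta>0\}$, and $f\le L\eta\le f^+$ by the Lewy-Stampacchia inequality \cite[Chapter 5]{Ro}. Hence $\eta\le C$ in $B_4$ and $\eta\ge c$ on $B_1$, independently of $K$.

Let $|y|=3$, $s\le1$ and $M(s):=\sup_{B_s(y)}\eta$. In $B_s(y)$ we have $-L\eta\ge K\chi_{\{\eta>0\}}$. Testing with a smooth cutoff function and using (E2) gives $K|\{\eta>0\}\cap B_{3s/4}(y)|\le CM(s)$. By (E2) again,
\[
 M(s/2)\le \frac{C}{Ks^2}M(s)^2.
\]
For large $K$, iteration yields $M(2^{-j})\to0$, that is $\eta(y)=0$. By the maximum principle $\eta=0$ outside $B_3$. A multiple of $\eta$ has the required properties.
\end{proof}

\begin{lemma}\label{lem:pot}
Let $\nu$ be a measure with compact support in $\Omega$ and $\nu(B_r(x))\le C\varpi_c(r)$ for all small discs. Then its potential is continuous on $\overline\Omega$ with modulus $C'\varpi_{c'}$ for some $C',c'>0$, and it vanishes on $\partial\Omega$.
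\end{lemma}
\begin{proof}
Let $\delta:=|x-x'|$ be small. For $y\notin B_{\sqrt\delta}(x)$, (E1) and (E3) give $|G(x,y)-G(x',y)|\le C\delta^{\beta/2}\log(1/\delta)$. By (E3), the disc $B_{\sqrt\delta}(x)$ contributes at most $C\sum_{2^{-j}\le4\sqrt\delta}j\varpi_c(2^{-j})$ to the potential at $x$ and at $x'$. Both bounds are at most $C'\varpi_{c'}(\delta)$.
\end{proof}

\section{The doubling property}\label{sec:doub}

Let $u,v$ be as in Theorem \ref{thm:doubling} and set $\sigma(x,r):=\int_{B_r(x)}v$. The truncations $\min(v,k)$ are nonnegative supersolutions. So (E2) gives, for $B_r=B_r(x)$ with $B_{8r}\subset\Omega$,
\begin{equation}\label{eq:sigma}
 \sigma(x,2r)+r^{2-2/q}\|v\|_{L^q(B_r)}\le C_q\,r^2\inf_{B_r}v\le C_q\,\sigma(x,r).
\end{equation}

\begin{lemma}\label{lem:basic}
For such discs one has
\begin{align}
 \sigma(x,r)+\osc_{B_{r/2}}u&\le C\big(\sup\nolimits_{B_r}u-u(x)\big),\label{eq:up}\\
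 \osc_{B_{r/2}}u&\le C\big(u(x)-\inf\nolimits_{B_r}u+\sigma(x,r)\big),\label{eq:down}\\
 r^\beta[u]_{C^{0,\beta}(B_{r/2})}+r^{1-2/p}\|\nabla u\|_{L^p(B_{r/2})}&\le C\osc_{B_r}u.\label{eq:hold}
\end{align}
\end{lemma}
\begin{proof}
Write $u=h-\phi$ in $B_r$, where $Lh=0$ and $\phi\in W_0^{1,2}(B_r)$ solves $L\phi=v$. By \eqref{eq:sigma}, (E1) and (E3), we have $0\le\phi\le C\sigma(x,r)$ and $\phi(x)\ge c\sigma(x,r)$. Since $u(x)+\phi(x)=h(x)\le\sup_{B_r}u$, the bound for $\sigma$ in \eqref{eq:up} follows. Harnack's inequality for $\sup_{B_r}u-h$ and for $h-\inf_{B_r}u$ gives the rest of \eqref{eq:up} and \eqref{eq:down}. Finally, \eqref{eq:hold} follows from (E1), \eqref{eq:sigma} and \eqref{eq:up}.
\end{proof}

We need three facts about a measurable $\kappa:\mathbb C\to\mathbb C$ with compact support and $|\kappa|\le k<1$, see \cite[Chapters 3--5]{AIM}.
\begin{itemize}
\item There is a homeomorphic solution $\Phi$ of $\Phi_{\bar z}=\kappa\Phi_z$ on $\mathbb C$ with $\Phi(0)=0$. Both $\Phi$ and $\Phi^{-1}$ are quasisymmetric, with bounds depending only on $k$.
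\item Every local $W^{1,2}$-solution of this equation is a holomorphic function of $\Phi$.
\item If $p>2$ is close to $2$ and $g\in L^p$ has compact support, then $F_{\bar z}=\kappa F_z+g$ has a solution with $\|DF\|_p\le C\|g\|_p$.
\end{itemize}
We decrease the exponent $p$ in (E1) accordingly.

\begin{proof}[Proof of Theorem \ref{thm:doubling}]
Assume $x=0$ and write $\sigma(r):=\sigma(0,r)$. Fix $r_1$ such that the discs of radius $16r_1$ centered in $\Omega'$ lie in $\Omega$.

\textbf{Step 1.} \emph{A Beltrami equation.} The field $X(y):=y\int_0^1tv(ty)\dd t$ satisfies $\dive X=v$. By Minkowski's inequality and \eqref{eq:sigma}, we have $r^{1-2/p}\|X\|_{L^p(B_r)}\le C\sigma(r)$. The field $A\nabla u-X$ is divergence free. Its rotation by $\pi/2$ is therefore the gradient of a function $u^*$ with $u^*(0)=0$. Let $f:=u-u(0)+iu^*$. By \eqref{eq:up}, \eqref{eq:hold} and Morrey's inequality,
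\begin{equation}\label{eq:fu}
 c\,\sigma(r)\le\osc_{B_r}u\le2\sup_{B_r}|f|\le C\osc_{B_{2r}}u\qquad(r\le r_1).
\end{equation}
Since $\det Df=(A\nabla u-X)\cdot\nabla u$, we have $|Df|^2\le C\det Df+C|X|^2$. Hence
\[
 f_{\bar z}=\kappa f_z+g\quad\text{in }B_{r_1},\qquad|\kappa|\le k<1,\quad|g|\le C|X|.
\]
Extend $\kappa$ by zero and let $\Phi$ be as above. For $r\le r_1$ we subtract from $f$ a solution with right hand side $g\chi_{B_r}$ that vanishes at $0$. This yields a holomorphic function $H_r$ with
\begin{equation}\label{eq:approx}
 |f-H_r\circ\Phi|\le C\sigma(r)\quad\text{in }B_r.
\end{equation}

\textbf{Step 2.} \emph{Three circles.} For $\varrho>0$ let $\Delta_j:=\{|\Phi|<2^j\varrho\}$. By quasisymmetry there are radii $s_j\le s_{j+1}\le Cs_j$ with $B_{cs_j}\subset\Delta_j\subset B_{s_j}$. Put $a_j:=\sup_{\Delta_j}|f|$ and $d_j:=a_{j+1}/a_j\ge1$. As long as $s_{j+2}\le r_1$, Hadamard's three circles theorem and \eqref{eq:approx} give
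\[
 (a_{j+1}-e_ja_j)_+^2\le(a_j+e_ja_j)(a_{j+2}+e_ja_j),\qquad e_j:=C\sigma(s_j)/a_j .
\]
By \eqref{eq:sigma} and \eqref{eq:fu} there is a constant $C_1$ with $e_j\le C_1$ and $e_{j+1}\le C_1e_j/d_j$. If $d_j\ge2C_1$, it follows that $e_{j+1}\le e_j/2$ and
\[
 d_{j+1}\ge d_j\,\frac{(1-e_j/d_j)^2}{(1+e_j)(1+e_j/d_j)}\ge d_j\exp(-6e_j).
\]
Suppose that $d_0\ge2C_1\exp(12C_1)$. Then induction gives $d_j\ge d_0\exp(-12C_1)$ for all $j$ with $s_{j+1}\le r_1$. For the last such $j$, the radius $s_j$ is comparable to $r_1$. Since $v$ has a positive lower bound on compact subsets of $\Omega$, \eqref{eq:fu} gives $a_j\ge c$ and $a_{j+1}\le C$.

Thus $d_0\le C$ in any case, uniformly in $\varrho$ and in the center. By quasisymmetry, $\sup_{B_{4r}}|f|\le C\sup_{B_r}|f|$ for small $r$. Together with \eqref{eq:fu} this proves the theorem.
\end{proof}

\section{Variational methods}\label{sec:var}

We have $\mathcal A(u_0)=h_0+\mathcal D$, where $h_0\in C(\overline\Omega)$ is the positive solution of $Lh_0=0$ with boundary values $u_0$. Along a subsequence of a minimizing sequence, $Lu_j$ converges weakly in $L^2$ and $u_j$ converges uniformly. By Fatou's lemma the limit is a minimizer.

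From now on $u$ is a minimizer, $v:=-Lu$ and $Z:=\{u=0\}$. The set $\{u\le0\}$ is a compact subset of $\Omega$. If $Z$ is empty, then $u=h_0$ and there is nothing to prove. So we assume $Z\ne\emptyset$. The next lemma adapts \cite[Section 4.4]{M3}.

\begin{lemma}\label{lem:mu}
There is a finite measure $\mu\ge0$ on $Z$, $\mu\neq0$, such that $2v$ is the potential of $\mu$. For all $\phi\in\mathcal D$,
\begin{equation}\label{eq:expand}
 \mathcal E(u+\phi)-\mathcal E(u)=\|L\phi\|_2^2-\int\phi\dd\mu+|\{u+\phi>0\}|-|\{u>0\}|.
\end{equation}
In particular, if $\phi\ge0$, then
\begin{align}
 \int\phi\dd\mu&\le|\{-\phi<u\le0\}|+\|L\phi\|_2^2,\label{eq:raise}\\
 |\{0<u\le\phi\}|&\le\int\phi\dd\mu+\|L\phi\|_2^2.\label{eq:lower}
\end{align}
\end{lemma}
\begin{proof}
Let $\phi\in\mathcal D$ be positive on $Z$. Then $\{u-t\phi>0\}\subset\{u>0\}$ for small $t>0$, so minimality gives $\int vL\phi\ge0$. The function $L^{-1}1\in\mathcal D$ is positive on $Z$. Hence $\phi\mapsto2\int vL\phi$ depends only on $\phi|_Z$ and extends to a positive functional on $C(Z)$. Let $\mu$ be the measure representing it.

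This gives \eqref{eq:expand}, and writing $\phi=\int G(\cdot,x)L\phi(x)\dd x$ shows that $2v$ is the potential of $\mu$. If $\mu$ were zero, then $u=h_0>0$. Finally, \eqref{eq:raise} and \eqref{eq:lower} are \eqref{eq:expand} for $\phi$ and for $-\phi$.
\end{proof}

Section \ref{sec:doub} therefore applies to $u$. In Sections \ref{sec:var}--\ref{sec:cont} all discs are small and centered near $Z$. Constants may depend on $u$, but not on the discs. Let $P(U)$ denote the perimeter of $\{u>0\}$ in an open set $U$.

\begin{lemma}\label{lem:per}
For every open $U\subset B_s(x)$ one has $P(U)^2\le C\mu(U)\osc_{B_{2s}(x)}u$.
\end{lemma}
\begin{proof}
Let $T_\delta:=\min(u^+,\delta)$. Test $Lu\le0$ with $\xi T_\delta$, where $\xi$ is a smooth cutoff function for $B_s\subset B_{3s/2}$. Using (E2) for $u-\inf_{B_{2s}}u$, we get
\[
 \int_{B_s}|\nabla T_\delta|^2\le C\delta\int|\nabla u||\nabla\xi|\le C\delta\osc_{B_{2s}}u .
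\]
Let $U'\subset\subset U$. Summing the functions of Lemma \ref{lem:cutoff} over a fine cover with bounded overlap, we find $\eta\in\mathcal D$ with $\chi_{U'}\le\eta\le C\chi_U$. By \eqref{eq:lower} with $\phi=\delta\eta$,
\[
 |U'\cap\{0<u\le\delta\}|\le C\delta\mu(U)+O(\delta^2).
\]
The Cauchy-Schwarz inequality now gives
\[
 \Big(\int_{U'}|\nabla(T_\delta/\delta)|\Big)^2\le C\big(\mu(U)+O(\delta)\big)\osc_{B_{2s}}u.
\]
Since $T_\delta/\delta\to\chi_{\{u>0\}}$ as $\delta\to0$, the claim follows from lower semicontinuity of the total variation.
\end{proof}

\section{Analysis of the nodal set}\label{sec:nodal}

We write $d(x):=\operatorname{dist}(x,Z)$.

\subsection{Decay of the measure}

\begin{lemma}\label{lem:cork}
Let $y\in Z$ and $\delta>0$. If $\sup_{B_r(y)}(\pm u)\ge\delta\osc_{B_r(y)}u$, then $B_{2r}(y)$ contains a disc of radius $c(\delta)r$ on which $\pm u\ge\frac\delta2\osc_{B_r(y)}u>0$. For the plus sign, the hypothesis always holds with a fixed $\delta$. In particular $|Z|=0$.
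\end{lemma}
\begin{proof}
The first claim follows from \eqref{eq:hold} on $B_{4r}(y)$ and Theorem \ref{thm:doubling}. The second follows from \eqref{eq:up} and Theorem \ref{thm:doubling}. Consequently $Z$ has no points of Lebesgue density one.
\end{proof}

The next estimate says that a shallow negative region forces $\mu$ to have mass nearby. It is essential that an arbitrary small disc may be discarded.

\begin{lemma}\label{lem:shallow}
There is $c_0>0$ with the following property. Let $u(x)<0$ and $d:=d(x)$, and let $B'$ be empty or a closed disc of radius at most $c_0d$. Then
\[
 d^2\le C\,|u(x)|\,\mu\big(B_{2d}(x)\setminus B'\big).
\]
\end{lemma}
\begin{proof}
Since $u<0$ in $B_d(x)$, \eqref{eq:up} and Theorem \ref{thm:doubling} give $\osc_{B_{4d}(x)}u\le C|u(x)|$. Apply Lemma \ref{lem:cork} at a zero nearest to $x$. We find that $B_{2d}(x)$ contains two discs of the same radius $2c_0d$, with $u>0$ on one and $u<0$ on the other.

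Consider the parallel segments that join the two discs. They form a strip of width $4c_0d$, and those that miss $B'$ have total width at least $2c_0d$. On each of them $\chi_{\{u>0\}}$ has variation at least one. Hence $P(B_{2d}(x)\setminus B')\ge2c_0d$, and Lemma \ref{lem:per} gives the claim.
\end{proof}

\begin{prop}\label{prop:decay}
One has $\mu(B_r(x))\le C\varpi_c(r)$ for all small discs.
\end{prop}
\begin{proof}
It suffices to consider discs centered at a point of $Z$, which we take to be $0$. Let $0<\rho\le R$ and $\eps:=\rho R$. We use \eqref{eq:raise} with $\phi=\eps\eta$, where $\eta$ is the function of Lemma \ref{lem:cutoff} for $B_R$. Since $|Z|=0$,
\begin{equation}\label{eq:hf1}
 \eps\mu(\overline{B_\rho})\le|S|+C\eps^2R^{-2},\qquad S:=B_{3R}\cap\{-C\eps<u<0\}.
\end{equation}
Let $x\in S$ with $|x|>(1+2/c_0)\rho$. Then either $\rho\le c_0d(x)$, or $B_{2d(x)}(x)$ does not meet $\overline{B_\rho}$. In both cases Lemma \ref{lem:shallow} gives
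\[
 d(x)^2\le C\eps\,\mu\big(B_{2d(x)}(x)\setminus\overline{B_\rho}\big).
\]
As $d(x)\le3R$, the discs $B_{2d(x)}(x)$ lie in $B_{9R}$. By Vitali's covering lemma,
\[
 |S|\le C\rho^2+C\eps\,\mu(B_{9R}\setminus\overline{B_\rho}).
\]
Inserting this into \eqref{eq:hf1} yields $\mu(\overline{B_\rho})\le C\mu(B_{9R}\setminus\overline{B_\rho})+C\rho/R$. We add $C\mu(\overline{B_\rho})$ to both sides and obtain, with $\vartheta:=C/(C+1)<1$,
\[
 \mu(\overline{B_\rho})\le\vartheta\,\mu(B_{9R})+\rho/R .
\]
Starting from a fixed small radius $r_0$, define $r_{k+1}:=\vartheta^kr_k/9$. Then $\mu(B_{r_{k+1}})\le\vartheta\mu(B_{r_k})+\vartheta^k$, and so $\mu(B_{r_k})\le C(k+1)\vartheta^k$. Since $\log(1/r_k)\le C(k+1)^2$, the claim follows.
\end{proof}

By Lemma \ref{lem:pot}, this proves Theorem \ref{thm:main}(i). In particular $v$ is bounded, so that $\sigma(x,r)\le Cr^2$.

\subsection{Nondegeneracy}

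\begin{prop}\label{prop:nondeg}
For $y\in Z$ and small $r$ one has
\[
 \sup_{B_r(y)}(\pm u)\ge c\osc_{B_r(y)}u\ge c\,r^2/\varpi_c(r).
\]
Moreover, $B_r(y)$ contains a disc of radius $cr$ in $\{u>0\}$ and one in $\{u<0\}$.
\end{prop}
\begin{proof}
Let $\Theta(r):=r^{-2}\osc_{B_r(y)}u$. By \eqref{eq:down} and Theorem \ref{thm:doubling},
\begin{equation}\label{eq:neg}
 \osc_{B_r(y)}u\le C_1\big(\sup\nolimits_{B_r(y)}(-u)+r^2\big).
\end{equation}
Suppose that $\Theta(r)\ge2C_1$. Then Lemma \ref{lem:cork} applies with the minus sign. It gives a point $x\in B_{2r}(y)$ with $u(x)<0$ and $d(x)\ge cr$. Lemma \ref{lem:shallow} and Theorem \ref{thm:doubling} imply $1\le C\Theta(r)\mu(B_{6r}(y))$. By Proposition \ref{prop:decay}, $\Theta(r)\ge c/\varpi_c(r)$.

Hence there is $r_1>0$, independent of $y$, such that $\Theta$ does not take the value $2C_1$ on $(0,r_1]$. Since $\Theta$ is continuous, either $\Theta>2C_1$ on this whole interval or $\Theta<2C_1$ there.

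In the second case, Lemma \ref{lem:cork} gives $|B_s(y)\cap\{0<u\le2C_1s^2\}|\ge cs^2$ for all $s\le r_1$. Use \eqref{eq:lower} with $\phi=2C_1s^2\eta$, where $\eta$ is the function of Lemma \ref{lem:cutoff} for a fixed disc $B_r(y)$. Dividing by $s^2$ and letting $s\to0$ gives $c\le\mu(B_{3r}(y))$. This contradicts Proposition \ref{prop:decay} for small $r$.

So the first case occurs. All claims now follow from \eqref{eq:neg} and Lemma \ref{lem:cork}.
\end{proof}

\subsection{The shape of the nodal set}

\begin{lemma}\label{lem:john}
There are $K,r_2>0$ with the following property. If $0<d:=d(x)\le r_2$, then the component $S$ of $B_{Kd}(x)\setminus Z$ that contains $x$ also contains a point $x'$ with $d(x')\ge2d$.
\end{lemma}
\begin{proof}
Since $u$ has constant sign in $B_d(x)$, Lemma \ref{lem:basic} gives $\osc_{B_{d/2}(x)}u\le C(|u(x)|+d^2)$. By Proposition \ref{prop:nondeg} and Theorem \ref{thm:doubling}, $d^2\le C\varpi_c(d)\osc_{B_{d/2}(x)}u$. Thus, if $Kd$ is small,
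\begin{equation}\label{eq:john}
 d^2\le C\varpi_c(d)|u(x)|,\qquad\sup_{B_{Kd}(x)}|u|\le CK^C|u(x)|.
\end{equation}
Suppose that $d(\cdot)<2d$ on $S$. The function $\phi:=|u|\chi_S$ satisfies $L\phi\le\|v\|_\infty$ in $B_{Kd}(x)$. Let $z\in S$ with $B_{12d}(z)\subset B_{Kd}(x)$. By Proposition \ref{prop:nondeg}, $\phi$ vanishes on a disc of radius $cd$ in $B_{3d}(z)$. Applying (E2) to $\sup_{B_{12d}(z)}\phi-\phi$ gives
\[
 \phi(z)\le\vartheta\sup_{B_{12d}(z)}\phi+Cd^2
\]
for some $\vartheta<1$. We iterate this $\lfloor K/12\rfloor$ times, starting at $x$, and use \eqref{eq:john}:
\[
 |u(x)|\le\big(C\vartheta^{K/12}K^C+C\varpi_c(d)\big)|u(x)|.
\]
This is impossible if we choose $K$ large and then $r_2$ small.
\end{proof}

We use two classical results. A continuum of finite length is locally connected \cite[Chapter 3]{Fa}. If a compact subset of the sphere separates two points, then so does one of its components; if this component is locally connected, it contains a Jordan curve that separates the two points \cite[\S\S57, 61]{Ku}.

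\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (i) was shown above, and (ii) is contained in Proposition \ref{prop:nondeg}. By (ii), every point of $Z$ lies in the closure of both $\{u>0\}$ and $\{u<0\}$.

Repeated use of Lemma \ref{lem:john} shows that each component of $\Omega\setminus Z$ contains a disc of radius $r_2$. So there are only finitely many components. Extend $u$ by a positive constant outside $\Omega$. Then the complement of $Z$ in the sphere has finitely many components $O_1,\dots,O_N$, and $u$ has constant sign on each.

Proposition \ref{prop:nondeg} and the relative isoperimetric inequality give $P(B_r(y))\ge cr$ for $y\in Z$. By Vitali's lemma and Lemma \ref{lem:per}, $\mathcal H^1(Z)<\infty$.

For each pair $i\ne j$ we can therefore choose a Jordan curve in $Z$ that separates $O_i$ from $O_j$. These finitely many curves cover $Z$. Indeed, otherwise some disc centered on $Z$ would miss all of them, although it meets two different sets $O_i$.

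To see that $Z$ is a finite graph, add the curves one at a time. Let $Y\subset Z$ be a finite graph and let $J\subset Z$ be a Jordan curve that meets $Y$. The components of $J\setminus Y$ are open arcs with endpoints in $Y$. By Euler's formula, adding $k$ of them to $Y$ produces a graph with at least $k-C(Y)$ faces. Each face contains one of the $O_i$. So there are only finitely many arcs, and $Y\cup J$ is a finite graph.

Finally, $u$ has opposite signs on the two sides of each edge, by (ii). Hence all degrees are even.
\end{proof}

\section{Continuous coefficients}\label{sec:cont}

\begin{proof}[Proof of Theorem \ref{thm:cont}]
The hypothesis of (ii) implies that of (i), so we assume the latter. Fix a point of $Z$. After an affine change of variables, which preserves the estimates of Section \ref{sec:nodal}, this point is $0$ and $A(0)=I$.

\textbf{Step 1.} \emph{The blow-ups are linear.} Let $\|\cdot\|_j$ be the $L^2$-mean over $B_{2^{-j}}$. By Lemma \ref{lem:cork} and Theorem \ref{thm:doubling}, $\osc_{B_{2^{1-j}}}u\le C\|u\|_j$. Let $h_j$ be the harmonic function in $B_{2^{-j}}$ with the same boundary values as $u$. Then
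\[
 \Delta(u-h_j)=\dive((I-A)\nabla u)+v.
\]
By \cite[Theorem 8.16]{GT}, \eqref{eq:hold} and Proposition \ref{prop:nondeg},
\[
 \sup_{B_{2^{-j}}}|u-h_j|\le\eps_j\|u\|_j,\qquad\eps_j:=C\big(\omega(C2^{-j})+\varpi_c(2^{-j})\big)\to0 .
\]
In particular $|h_j(0)|\le\eps_j\|u\|_j$.

Split $u$ in $B_{2^{-j}}$ into its orthogonal projection onto the linear functions and a remainder. Let $a_j$ and $b_j$ be their norms $\|\cdot\|_j$. Expanding $h_j$ into homogeneous harmonic polynomials gives
\begin{equation}\label{eq:rec}
 a_{j+1}\ge\tfrac12a_j-C\eps_j(a_j+b_j),\qquad b_{j+1}\le\tfrac14b_j+C\eps_j(a_j+b_j).
\end{equation}
If $a_j\le b_j$ for all large $j$, then
\[
 \|u\|_j\le C4^{-j}\exp\Big(C\sum_{i\le j}\eps_i\Big)=4^{-j}\exp\big(o(\sqrt j)\big).
\]
This contradicts Proposition \ref{prop:nondeg}. Hence $q_j:=b_j/a_j\le1$ for arbitrarily large $j$. For such $j$, \eqref{eq:rec} gives $q_{j+1}\le\frac23q_j+C\eps_j$. It follows that $q_j\to0$. By \eqref{eq:hold}, the functions $u(2^{-j}\cdot)/a_j$ are then uniformly close on $B_1$ to linear functions of norm one.

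\textbf{Step 2.} \emph{No touching.} Suppose that $0$ is a touching point. Then a neighborhood of $0$ is divided by $Z$ into at least four sectors. Let $r$ be small. In each sector, start at a point very close to $0$ and apply Lemma \ref{lem:john} until $d(\cdot)\ge r/(4K)$ for the first time. The connecting paths avoid $Z$ and stay in $B_r$. So each sector contains a point $x\in B_r$ with $d(x)\ge r/(4K)$.

By Step 1, on the other hand, $Z\cap B_{2r}$ lies in a strip of width $o(r)$, across which $u$ changes sign. Our points therefore lie in the two convex parts of $B_r$ outside the strip, and these meet only two sectors. This contradiction proves (i).

\textbf{Step 3.} \emph{Dini coefficients.} Since $v$ is bounded, $u\in C^1(\Omega)$, see e.g.\ \cite{DK}. Now $\sum_j\eps_j<\infty$, and \eqref{eq:rec} gives $a_{j+1}\ge(\frac12-C\eps_j)a_j$ for large $j$. Thus $a_j\ge c2^{-j}$, which means $\nabla u(0)\ne0$.

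Consequently, for continuous $\varphi$, the function $t\mapsto|\{u+t\varphi>0\}|$ is differentiable at $t=0$ with derivative $\int_Z\varphi/|\nabla u|\dd\mathcal H^1$. Minimality now gives \eqref{eq:EL}.
\end{proof}

\section{An extremal minimizer}\label{sec:ex}

We lift a radial function to a double cover that is branched at one of its zeros. The area element is much smaller on the positive side than on the negative side, which holds the free boundary in place.

Fix a smooth nonincreasing function $w:(0,\infty)\to(0,\infty)$, constant on $[1,\infty)$, such that
\[
 W(\rho):=\int_0^{\min(\rho,\pi)}w
\]
equals $\varpi_1(\rho)$ for small $\rho$. Then $W$ is bounded and concave, $|w'|\le Cw/\rho$, and $\int_0^\rho sw(s)\dd s$ is comparable to $\rho^2w(\rho)$. The decisive property is
\begin{equation}\label{eq:key}
 \lim_{b\to0}\frac{W(\delta b/W(b))}{W(b)}=\sqrt e\qquad\text{for every }\delta>0 .
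\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
We choose three parameters in this order: a large $R$, a small $\tau$, and a small $\eps\le1/R$. In Steps 1--4, the constants $c,C$ never depend on $\tau$ or $\eps$.

\textbf{Step 1.} \emph{The covering.} For $\zeta=re^{i\theta}\in B_R$ with $|\theta|\le\pi$, put
\[
 \tilde\zeta:=\tilde re^{i\theta},\qquad\tilde r:=\min\big(r,1+\eps(r-1)\big).
\]
Relate $x\in\R^2$ to $\tilde\zeta$ by
\begin{equation}\label{eq:cover}
 \tilde\zeta=1+\varrho\,e^{2i\arg x},\qquad|x|^2=4\int_0^\varrho sw(s)\dd s .
\end{equation}
Let $\Omega$ be the smooth star-shaped domain on which $|\tilde\zeta|<1+\eps(R-1)$. The map $\Pi:\Omega\to B_R$, $x\mapsto\zeta$, is a two-sheeted covering of bounded distortion, branched only at $x=0$ over $\zeta=1$. We regard $\zeta$ as a local coordinate on $\Omega$. Then $\mathrm dx=m\dd\zeta$, where $m\,r\dd r=w(|\tilde\zeta-1|)\,\tilde r\dd\tilde r$. Hence
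\begin{equation}\label{eq:m}
 m=w(|\zeta-1|)\ \text{ for }r<1,\qquad m\le C\eps\,w(|\theta|)\ \text{ for }r>1,\qquad|\zeta-1|\,m\le CW(|\zeta-1|).
\end{equation}
Moreover, along each ray, the integral of $m\,r$ over $|r-1|<\rho$ is at most $2\cdot2W(\rho)$.

\textbf{Step 2.} \emph{The coefficients.} Let $U(r):=\frac12(r^2-1)$ for $r\le1$ and $U(r):=\log r$ for $r\ge1$. Let $\mathcal K$ be the set of all $V\in C(\overline{B_R})$ with $0\le V\le1$ and $V\ge\frac12$ on $\overline{B_1}$. For $V\in\mathcal K$ define
\[
 a(re^{i\theta}):=\frac1{rU'(r)}\int_0^r(mV)(se^{i\theta})\,s\dd s,\qquad
 \tilde A:=a\,e_r\otimes e_r+e_\theta\otimes e_\theta,\qquad\tilde L:=-\dive(\tilde A\nabla).
\]
Then $\tilde LU=-mV$, and $a$ is bounded above and below by positive constants independent of $R$ and $V$.

Let $\hat V$ be the $\tilde L$-potential in $B_R$ of the measure $\mathrm d\nu:=w(|\theta|)\dd\theta$ on $\partial B_1$. It is continuous by Lemma \ref{lem:pot}, and it attains its maximum on $\partial B_1$. By (E3), $\hat V\ge c\log R$ on $\overline{B_1}$.

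In a disc $B_T$ with $T<R$, the function $\hat V$ is the sum of the potential of $\nu$ in $B_T$, which is at most $C(T)$, and a positive solution. For a large fixed $T$, this solution varies by a factor of at most $\frac32$ on $\overline{B_1}$, by (E1) and (E2). So we can fix $R$ such that $\hat V/\max\hat V\in\mathcal K$ for all $V\in\mathcal K$. From now on constants may depend on $R$.

The functions $\hat V$ have a common modulus $C\varpi_c$ by Lemma \ref{lem:pot}, and $a$ depends continuously on $V$ in the supremum norm. So $V\mapsto\hat V/\max\hat V$ is continuous and compact. Schauder's theorem provides a fixed point $V$, for which
\[
 \tilde LU=-mV,\qquad2\tilde LV=\gamma\nu,\qquad V|_{\partial B_R}=0,\qquad c\le\gamma\le C .
\]
We also have
\begin{equation}\label{eq:dini}
 |a(\zeta)-a(1)|\le C\varpi_c(|\zeta-1|)\qquad\text{near }\zeta=1 .
\end{equation}
To see this, put $\rho:=|\zeta-1|$. The part $|s-1|\le\sqrt\rho$ of the integrals defining $a(\zeta)$ and $a(1)$ is $O(W(\sqrt\rho))$. On the remaining part, use $|w'(s)|\le Cw(s)/s$ and the modulus of continuity of $V$.

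Now set
\[
 A:=|\det D\Pi|\,D\Pi^{-1}(\tilde A\circ\Pi)\,D\Pi^{-T}.
\]
This matrix is symmetric, bounded and uniformly elliptic, and $L=m^{-1}\tilde L$ in the coordinate $\zeta$. Put $u:=\tau U\circ\Pi$ and $u_0:=\tau\log R$. Then $u\in\mathcal A(u_0)$ and $Lu=-\tau V\circ\Pi$. We lift $\nu$ to $Z=\Pi^{-1}(\partial B_1)$, and all integrals below extend over both sheets.

For $\phi\in\mathcal D$ put
\[
 N:=\|L\phi\|_2^2,\qquad E_-:=\{U<0<U+\phi\},\qquad E_+:=\{U+\phi\le0<U\},
\]
where $E_\pm$ are regarded as subsets of $\Omega$. Then
\begin{equation}\label{eq:diff}
 \mathcal E(u+\tau\phi)-\mathcal E(u)=\tau^2\Big(N-\gamma\int\phi\dd\nu\Big)+|E_-|-|E_+| .
\end{equation}

\textbf{Step 3.} \emph{Estimates for $\phi$.} We claim that
\begin{equation}\label{eq:phi}
 |\phi|^2\le CN,\qquad|\phi-\phi(0)|^2\le CN|\zeta-1|,\qquad\int w(|\zeta-1|)\,|\nabla_\zeta\phi|^2\dd\zeta\le CN .
\end{equation}
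Apply to $\zeta-1$ a linear map that makes $\tilde A(1)$ a multiple of $I$, and let $y$ be the complex square root of the result. Then $y$ is a global coordinate on $\Omega$, and $|y|^2$ is comparable to $|\zeta-1|$. In this coordinate $\phi$ solves an equation $-\dive(A_y\nabla\phi)=f$. By \eqref{eq:m} and \eqref{eq:dini}, we have $\|f\|_2\le C\sqrt N$ and, for small $s$,
\[
 \sup_{|y|<s}|A_y-A_y(0)|\le C\varpi_c(s),\qquad\|f\|_{L^2(|y|<s)}\le C\varpi_c(s)\sqrt N .
\]
In particular $\|\phi\|_\infty+\|\nabla_y\phi\|_2\le C\sqrt N$.

Let $e(s):=s^{-1}\|\nabla_y\phi\|_{L^2(|y|<s)}$. Compare $\phi$ with its harmonic replacement $h$ in $\{|y|<s\}$. Since $|\nabla h|^2$ is subharmonic,
\[
 e(s/2)\le\big(1+C\varpi_c(s)\big)e(s)+C\varpi_c(s)\sqrt N.
\]
As $\varpi_c$ is a Dini modulus, $e(s)\le C\sqrt N$ for all small $s$. Poincar\'e's inequality and the local boundedness of solutions give the second estimate in \eqref{eq:phi}. The third follows by summing over dyadic annuli, because $\sum_j2^{-j}w(2^{-j})<\infty$.

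For a point of $Z$ with angle $\theta\ne0$, consider the radial segment $|r-1|<|\theta|/4$ through it. On this segment $|\zeta-1|$ is comparable to $|\theta|$. Let $g$ be the integral of $|\partial_r\phi|^2$ over the segment. By \eqref{eq:phi},
\begin{equation}\label{eq:g}
 \int g\dd\nu\le CN .
\end{equation}

\textbf{Step 4.} \emph{Two inequalities.} We show that
\begin{equation}\label{eq:two}
 \gamma\int\phi^+\dd\nu\le C|E_-|+\tfrac12N,\qquad|E_+|\le C\eps\Big(\int\phi^-\dd\nu+N\Big).
\end{equation}

\emph{First inequality.} Consider a point of $Z$ where $\phi>0$. Let $\ell\le|\theta|/4$ be maximal such that $U+\phi>0$ for $1-\ell<r<1$ on its segment. Either $\ell=|\theta|/4$, or $U+\phi$ vanishes at $r=1-\ell$. In the latter case $\phi\le\ell+\sqrt{\ell g}$ at the given point. So for $K\ge2$ we always have $\min(\phi^+,K|\theta|)\le5K\ell+g/K$. By \eqref{eq:m} and \eqref{eq:g},
\begin{equation}\label{eq:I}
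 I:=\int\min(\phi^+,K|\theta|)\dd\nu\le CK|E_-|+CN/K .
\end{equation}
Let $b:=\phi(0)^+$. By \eqref{eq:phi}, $\phi\le b+K|\theta|/2+CN/K$ on $Z$. Therefore
\begin{equation}\label{eq:rest}
 \int\phi^+\dd\nu\le I+4bW(2b/K)+CN/K .
\end{equation}
Given $\delta>0$, we claim that for all sufficiently large $K$
\begin{equation}\label{eq:core}
 bW(2b/K)\le\delta N+4I .
\end{equation}
We may assume $\delta N<bW(2b/K)$. Since $b^2\le CN$, this gives $b\le CW(2b/K)/\delta$. As $W$ is bounded, we first get $b\le C/\delta$ and then $b\le CW(C/(\delta K))/\delta$. So $b$ is as small as we like when $K$ is large.

Furthermore $N\le bW(b)/\delta$. Hence \eqref{eq:phi} yields $\phi\ge b/2$ on $Z$ for $|\theta|\le c\delta b/W(b)$. By \eqref{eq:key},
\[
 I\ge\frac b2\Big(W\big(c\delta b/W(b)\big)-W(b)\Big)\ge\frac14\,bW(b).
\]
This proves \eqref{eq:core}. Combining \eqref{eq:I}--\eqref{eq:core}, with $\delta$ small and then $K$ large, gives the first inequality in \eqref{eq:two}.

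\emph{Second inequality.} Suppose that a point of $E_+$ lies on the segment of a point of $Z$, at $r=1+\ell$. Then $c\ell\le\phi^-+\sqrt{\ell g}$, with $\phi^-$ evaluated at the point of $Z$. Thus $\ell\le C(\phi^-+g)$. By \eqref{eq:m} and \eqref{eq:g}, this part of $E_+$ satisfies the required bound.

On the rest of $E_+$ we have $r-1\ge|\theta|/4$, and so $U\ge c|\zeta-1|$. With $b:=\phi(0)^-$, \eqref{eq:phi} gives $|\zeta-1|\le C(b+N)$ there. By \eqref{eq:m}, this part has measure at most $C\eps(b+N)W(b+N)$. If $N\ge c_1b$, this is at most $C\eps N$. If $N<c_1b$ and $c_1$ is small enough, then \eqref{eq:phi} gives $\phi\le-b/2$ on $Z$ for $|\theta|\le b$. In this case $\int\phi^-\dd\nu\ge bW(b)/2$, which suffices because $W$ is concave. This proves \eqref{eq:two}.

\textbf{Step 5.} \emph{Conclusion.} By \eqref{eq:diff} and \eqref{eq:two},
\[
 \mathcal E(u+\tau\phi)-\mathcal E(u)\ge(1-C\tau^2)|E_-|+\Big(\frac{\tau^2}2-C\eps\Big)N+(\gamma\tau^2-C\eps)\int\phi^-\dd\nu .
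\]
This is nonnegative if we fix $\tau$ small and then $\eps$ small. Hence $u$ is a minimizer. The branch value $\zeta=1$ lies on $\partial B_1$. So $\{u<0\}=\Pi^{-1}(B_1)$ consists of two Jordan domains that touch at $0$.

It remains to check the two rates. Let $s=|x|$ be small, let $\varrho$ be given by \eqref{eq:cover}, and put $t:=\log(1/\varrho)$. Then $s^2$ is comparable to $\varrho e^{-\sqrt t}/\sqrt t$, and $t\le2\log(1/s)$. Consequently
\[
 \sup_{B_s}|u|\le C\varrho\le Cs^2\sqrt t\,e^{\sqrt t}\le Cs^2/\varpi_2(s).
\]
In $B_s$, the function $-Lu$ is the sum of an $L$-harmonic function with the same boundary values and the potential of $\frac12\tau\gamma\nu$. The maximum principle and (E3) give
\[
 \osc_{B_s}Lu\ge c\,\nu(B_{s/2})\ge c\,W(\varrho)\ge c\,\varpi_2(s).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\bibitem{AM} G. Alessandrini, R. Magnanini, Elliptic equations in divergence form, geometric critical points of solutions, and Stekloff eigenfunctions, \emph{SIAM J. Math. Anal.} 25 (1994).
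\bibitem{AC} H. W. Alt, L. A. Caffarelli, Existence and regularity for a minimum problem with free boundary, \emph{J. Reine Angew. Math.} 325 (1981).
\bibitem{AIM} K. Astala, T. Iwaniec, G. Martin, \emph{Elliptic partial differential equations and quasiconformal mappings in the plane}, Princeton University Press, 2009.
\bibitem{BH} I. Blank, Z. Hao, The mean value theorem and basic properties of the obstacle problem for divergence form elliptic operators, \emph{Comm. Anal. Geom.} 23 (2015).
\bibitem{Bu} D. Bucur, Minimization of the $k$-th eigenvalue of the Dirichlet Laplacian, \emph{Arch. Ration. Mech. Anal.} 206 (2012).
\bibitem{DHN} G. De Philippis, J. Hirsch, M. Nahon, Optimal regularity for vectorial, higher order and non-minimizing Bernoulli problems, arXiv:2609.12180.
\bibitem{DKV} S. Dipierro, A. Karakhanyan, E. Valdinoci, A free boundary problem driven by the biharmonic operator, \emph{Pure Appl. Anal.} 2 (2020).
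\bibitem{DK} H. Dong, S. Kim, On $C^1$, $C^2$, and weak type-$(1,1)$ estimates for linear elliptic operators, \emph{Comm. Partial Differential Equations} 42 (2017).
\bibitem{dPT} D. dos Prazeres, E. V. Teixeira, Cavity problems in discontinuous media, \emph{Calc. Var. Partial Differential Equations} 55 (2016).
\bibitem{Fa} K. J. Falconer, \emph{The geometry of fractal sets}, Cambridge University Press, 1985.
\bibitem{Fr} J. Frehse, On the regularity of the solution of the biharmonic variational inequality, \emph{Manuscripta Math.} 9 (1973).
\bibitem{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, 2001.
\bibitem{GM} H.-C. Grunau, M. M\"uller, A biharmonic analogue of the Alt-Caffarelli problem, arXiv:2303.17438.
\bibitem{KN} C. E. Kenig, W.-M. Ni, On the elliptic equation $Lu-k+K\exp[2u]=0$, \emph{Ann. Scuola Norm. Sup. Pisa} 12 (1985).
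\bibitem{Ku} K. Kuratowski, \emph{Topology}, Vol. II, Academic Press, 1968.
\bibitem{LN} J. Lamboley, M. Nahon, Boundary regularity of a fourth order Alt-Caffarelli problem and applications to the minimization of the critical buckling load, arXiv:2512.18626.
\bibitem{LSW} W. Littman, G. Stampacchia, H. F. Weinberger, Regular points for elliptic equations with discontinuous coefficients, \emph{Ann. Scuola Norm. Sup. Pisa} 17 (1963).
\bibitem{Me} N. G. Meyers, An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations, \emph{Ann. Scuola Norm. Sup. Pisa} 17 (1963).
\bibitem{MW} R. Monneau, G. S. Weiss, An unstable elliptic free boundary problem arising in solid combustion, \emph{Duke Math. J.} 136 (2007).
\bibitem{M1} M. M\"uller, The biharmonic Alt-Caffarelli problem in 2D, \emph{Ann. Mat. Pura Appl.} 201 (2022).
\bibitem{M2} M. M\"uller, Polyharmonic equations involving surface measures, \emph{Interfaces Free Bound.} 26 (2024).
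\bibitem{M3} M. M\"uller, An anisotropic Alt-Caffarelli problem of higher order, arXiv:2505.20923.
\bibitem{M4} M. M\"uller, An Alt-Caffarelli problem for elastic graphs, arXiv:2610.34447.
\bibitem{Ro} J.-F. Rodrigues, \emph{Obstacle problems in mathematical physics}, North-Holland, 1987.
\bibitem{Wi} K.-O. Widman, H\"older continuity of solutions of elliptic systems, \emph{Manuscripta Math.} 5 (1971).
\end{thebibliography}

\end{document}
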